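\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Elementary positivity for partition division maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-th partition division map keeps those monomials of a symmetric function whose exponents are all multiples of $k$, and divides these exponents by $k$. It is known to preserve Schur positivity. We prove that it also preserves $e$-positivity. The coefficients are given by an explicit sum of non-negative weights over tableaux, and we determine exactly which of them are non-zero. In dual form, the substitution $e_n\mapsto e_{kn}$ sends every monomial symmetric function to a monomial-positive one. Finally, we extend the positivity to a weighted map which rounds the remaining exponents up instead of discarding them.
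\end{abstract}

\maketitle

\section{Introduction}

This note settles the $e$-positivity problem for partition division maps. For an integer $k\ge1$, the map in question is the linear operator on symmetric functions in $x_1,x_2,\ldots$ given by
\begin{equation}\label{eq:def}
D_k\Bigl(\sum_\gamma c_\gamma x^\gamma\Bigr)\coloneqq\sum_\gamma c_{k\gamma}\,x^\gamma .
\end{equation}
Thus $D_k(m_{k\lambda})=m_\lambda$, and all other monomial symmetric functions are sent to zero. This is the row version of the partition division maps recently studied by Alexandersson and Dai \cite{AD}. In representation theory it describes the effect of Frobenius contraction on characters (\cite{Littelmann}, \cite{GK}). For $k\ge2$ it is not a ring homomorphism, but its adjoint for the Hall inner product is the ring homomorphism $h_n\mapsto h_{kn}$. Hence
\begin{equation}\label{eq:schur}
\langle D_k(f),s_\lambda\rangle=\bigl\langle f,\det\bigl[h_{k(\lambda_i-i+j)}\bigr]_{i,j}\bigr\rangle .
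\end{equation}
The determinant is a skew Schur function by the Jacobi--Trudi formula, and this gives the known fact that $D_k$ preserves Schur positivity.

A stronger property of a symmetric function is \emph{$e$-positivity}, that is, being a non-negative linear combination of the products $e_\mu=e_{\mu_1}e_{\mu_2}\cdots$ of elementary symmetric functions. The problem is whether $D_k(e_\mu)$ is $e$-positive for all $k$ and $\mu$. As far as we know, it has not been answered in \cite{AD} or elsewhere. Schur positivity of the argument is not enough, since $D_k(h_{2k})=h_2=e_1^2-e_2$. Nor can one argue term by term, since for instance $m_{22}=e_{22}-2e_{31}+2e_4$. In small cases the negative contributions nevertheless cancel:
\begin{equation}\label{eq:examples}
\begin{alignedat}{2}
D_2(e_1^6)&=m_3+15m_{21}+90m_{111}&&=e_{111}+12e_{21}+48e_3,\\
D_2(e_2^2e_1^2)&=m_{21}+15m_{111}&&=e_{21}+12e_3,\\
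D_2(e_2^4)&=m_{22}+6m_{211}+90m_{1111}&&=e_{22}+4e_{31}+68e_4 .
\end{alignedat}
\end{equation}

We will prove (Theorem \ref{thm:main}) that this always happens. For every partition $\mu$ of $kn$ we obtain
\[
D_k(e_\mu)=\sum_{\nu\vdash n}a_k(k\nu',\mu)\,e_\nu ,
\]
where $a_k(\lambda,\mu)$ is a sum over tableaux of shape $\lambda$ and content $\mu$, and each summand is a product of numbers $1\pm1/d$ with $d\in\Z_{\ge1}$ (see Definition \ref{def:weight}). For $k\ge2$, Theorem \ref{thm:support} shows that the coefficient of $e_\nu$ is strictly positive exactly when $k\nu'\le\mu'$ in the dominance order. So every term which is allowed by triangularity occurs.

These results can be read as statements about zeros of polynomials. Keep every $k$-th coefficient of $\prod_j(1+y_jz)$ and factor the result as
\begin{equation}\label{eq:roots}
\sum_{n\ge0}e_{kn}(y)\,z^n=\prod_j(1+r_jz).
\end{equation}
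If the $y_j$ are non-negative real numbers, then so are the $r_j$, by the theorem of Aissen, Schoenberg and Whitney \cite{ASW}. In particular $m_\nu(r_1,r_2,\ldots)\ge0$. Corollary \ref{cor:dual} says that this inequality holds coefficient by coefficient when $m_\nu(r_1,r_2,\ldots)$ is written as a polynomial in the $y_j$. A limiting case of the numerical inequality gives the non-negativity of the coefficients for $\mu=(1^{kn})$. For $k=2$ these coefficients refine the Euler numbers and appear in work of Amdeberhan, Shareshian and Stanley \cite{ASS}.

In the last section we allow exponents which are not multiples of $k$. Theorem \ref{thm:rounding} implies that, for indeterminates $u_1,\ldots,u_{k-1}$, the substitution
\[
e_n\longmapsto e_{kn}+u_1e_{kn-1}+\cdots+u_{k-1}e_{kn-k+1}
\]
also sends each $m_\nu$ to a series with non-negative integer coefficients.

The best-known $e$-positivity theorem is the Stanley--Stembridge conjecture, proved by Hikita \cite{Hikita} and refined to a coefficientwise $q$-analogue in \cite{OpenAI}. Like Hikita's formula, ours writes an integer as a sum of non-negative rational weights of tableaux. Griffin, Mellit, Romero, Weigl and Wen \cite{GMRWW} derived Hikita's formula by specializing a Macdonald expansion, and we also use Macdonald polynomials. We let $q$ be a primitive $k$-th root of unity and then send $t$ to $1$. Limits of this kind go back to Uglov \cite{Uglov}, and factorizations of modified Macdonald polynomials at roots of unity, similar to Proposition \ref{prop:basis} (iii), were found by Descouens and Morita \cite{DM}. What we use is that this limit gives a single basis in which both $D_k$ and multiplication by each $e_r$ have non-negative matrices.

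Section \ref{sec:pieri} constructs this basis, after recalling the facts on Macdonald polynomials that we need. In Section \ref{sec:division} we apply it to $D_k$, and in Section \ref{sec:rounding} to the rounding map.

\subsection{Notation and definition of the weights}
We follow \cite{Macdonald} for symmetric functions. A partition $\lambda=(\lambda_1,\lambda_2,\ldots)$ is padded with zeros when necessary. Its size, length and conjugate are $|\lambda|$, $\ell(\lambda)$ and $\lambda'$. Sums and integer multiples of partitions are taken entrywise. For partitions of the same size, $\lambda\le\mu$ means that $\lambda_1+\cdots+\lambda_s\le\mu_1+\cdots+\mu_s$ for all $s$. This is equivalent to $\mu'\le\lambda'$.

We put $[N]=\{1,\ldots,N\}$ and $\Lambda_N=\Q[x_1,\ldots,x_N]^{\mathfrak{S}_N}$. The indicator vector of a finite set $S\subset\Z_{\ge1}$ is denoted by $\eps_S$, and $\one_P$ is $1$ or $0$ according as the statement $P$ is true or false. All congruences are modulo $k$.

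A (row-strict) \emph{tableau} of shape $\lambda$ and content $\mu=(\mu_1,\ldots,\mu_l)$ is a sequence $(S_1,\ldots,S_l)$ of subsets of $\Z_{\ge1}$ with $|S_p|=\mu_p$ such that
\[
\lambda^{(p)}\coloneqq\eps_{S_1}+\cdots+\eps_{S_p}
\]
is a partition for every $0\le p\le l$, and $\lambda^{(l)}=\lambda$. Here $S_p$ is the set of rows containing the entry $p$.

\begin{defn}\label{def:weight}
For a partition $\lambda$ and a finite set $S\subset\Z_{\ge1}$, put
\begin{equation}\label{eq:weight}
w_k(\lambda,S)\coloneqq\prod_{\substack{1\le i<j\\ i\notin S,\ j\in S}}
\Bigl(1-\frac{\one_{\lambda_i\equiv\lambda_j}}{j-i}\Bigr)
\Bigl(1+\frac{\one_{\lambda_i\equiv\lambda_j+1}}{j-i}\Bigr).
\end{equation}
For partitions $\lambda$ and $\mu$ of the same size, put
\begin{equation}\label{eq:a}
a_k(\lambda,\mu)\coloneqq\sum_{(S_1,\ldots,S_l)}\ \prod_{p=1}^{l}w_k(\lambda^{(p-1)},S_p),
\end{equation}
where the sum is over the tableaux of shape $\lambda$ and content $\mu$.
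\end{defn}

Every factor in \eqref{eq:weight} is non-negative, so $a_k(\lambda,\mu)\ge0$.

\section{Pieri formulas at roots of unity}\label{sec:pieri}

In this section we fix $k,N\ge1$, and all partitions have length at most $N$. By the \emph{type} of a vector $\gamma\in\Z^N$, or of the monomial $x^\gamma$, we mean the multiset of the residues of $\gamma_1,\ldots,\gamma_N$ modulo $k$. Whether $D_k$ keeps a monomial depends only on its type. We therefore look for a basis of $\Lambda_N$ which separates the types and has a non-negative Pieri formula.

\begin{prop}\label{prop:basis}
There is a basis $(B_\lambda)$ of $\Lambda_N$ with $B_\varnothing=1$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0\le r\le N$,
\begin{equation}\label{eq:pieri}
e_rB_\lambda=\sum_{\substack{S\subset[N]\\ |S|=r}}w_k(\lambda,S)\,B_{\lambda+\eps_S}.
\end{equation}
\item Every monomial occurring in $B_\lambda$ has the same type as $\lambda$.
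\item For all partitions $\lambda$ and $\kappa$,
\begin{equation}\label{eq:factor}
B_{\lambda+k\kappa}=e_{\kappa'}(x_1^k,\ldots,x_N^k)\,B_\lambda .
\end{equation}
\end{enumerate}
\end{prop}

\begin{remark}\label{rem:zero}
The number $w_k(\lambda,S)$ depends only on $S$ and on the residues of the $\lambda_i$. A factor of \eqref{eq:weight} can vanish only when $j=i+1$, and hence
\begin{equation}\label{eq:zero}
w_k(\lambda,S)=0\iff i\notin S,\ i+1\in S\text{ and }\lambda_i\equiv\lambda_{i+1}\text{ for some }i\ge1.
\end{equation}
If $\lambda+\eps_S$ is not a partition, then such an $i$ exists, with $\lambda_i=\lambda_{i+1}$. So the terms of \eqref{eq:pieri} whose index is not a partition have coefficient zero, and they are to be omitted.
\end{remark}

The proof of Proposition \ref{prop:basis} uses three standard properties of Macdonald polynomials. For $I\subset[N]$, let $T_{q,I}$ be the operator which replaces $x_i$ by $qx_i$ for all $i\in I$.

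\begin{thm}[{\cite[Chapter VI, \S\S3, 4 and 6]{Macdonald}}]\label{thm:macdonald}
The Macdonald polynomials $P_\lambda\in\Lambda_N\otimes\Q(q,t)$ satisfy the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_\lambda-m_\lambda$ is a linear combination of the $m_\kappa$ with $\kappa<\lambda$.
\item For $0\le r\le N$,
\begin{equation}\label{eq:eigen}
t^{\binom r2}\sum_{\substack{I\subset[N]\\ |I|=r}}\ \prod_{\substack{i\in I\\ j\in[N]\setminus I}}\frac{tx_i-x_j}{x_i-x_j}\;T_{q,I}P_\lambda
=e_r(q^{\lambda_1}t^{N-1},q^{\lambda_2}t^{N-2},\ldots,q^{\lambda_N})\,P_\lambda .
\end{equation}
\item For $0\le r\le N$, we have $e_rP_\lambda=\sum_S\psi(\lambda,S)P_{\lambda+\eps_S}$. The sum is over the $r$-element sets $S\subset[N]$ for which $\lambda+\eps_S$ is a partition, and
\begin{equation}\label{eq:psi}
\psi(\lambda,S)=\prod_{\substack{1\le i<j\\ i\notin S,\ j\in S}}
\frac{1-q^{\lambda_i-\lambda_j}t^{j-i-1}}{1-q^{\lambda_i-\lambda_j}t^{j-i}}\cdot
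\frac{1-q^{\lambda_i-\lambda_j-1}t^{j-i+1}}{1-q^{\lambda_i-\lambda_j-1}t^{j-i}} .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
Fix a primitive $k$-th root of unity $\zeta\in\C$. Let $\cO$ be the set of $f\in\Q(q,t)$ which can be written with a denominator that does not vanish identically at $q=\zeta$, and for which $f(\zeta,t)\in\C(t)$ has no pole at $t=1$. This is a ring containing $\Q[q,t]$, and
\[
\pi\colon\cO\longrightarrow\C,\qquad f\longmapsto\lim_{t\to1}f(\zeta,t)
\]
is a ring homomorphism. For integers $c\ge0$ and $d\ge1$, the function $(1-q^ct^{d\pm1})/(1-q^ct^d)$ lies in $\cO$. Its image under $\pi$ is $(d\pm1)/d$ if $c\equiv0$, and $1$ otherwise. Comparing \eqref{eq:psi} with \eqref{eq:weight}, we get
\begin{equation}\label{eq:limit}
\psi(\lambda,S)\in\cO,\qquad \pi(\psi(\lambda,S))=w_k(\lambda,S)
\end{equation}
whenever $\lambda+\eps_S$ is a partition.

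We claim that the coefficients of $P_\lambda$ lie in $\cO$ and have rational images under $\pi$. We use induction on $|\lambda|$ and, for fixed size, on the dominance order. The claim is clear for $P_\varnothing=1$. For $\lambda\ne\varnothing$, put $r=\ell(\lambda)$ and $\kappa=\lambda-\eps_{[r]}$. The product defining $\psi(\kappa,[r])$ is empty, so Theorem \ref{thm:macdonald} (iii) gives
\[
P_\lambda=e_rP_\kappa-\sum_{S\ne[r]}\psi(\kappa,S)P_{\kappa+\eps_S}.
\]
Every partition $\kappa+\eps_S$ in the sum is strictly smaller than $\lambda$ in the dominance order. The claim follows from \eqref{eq:limit} and the induction hypothesis.

We may therefore define $B_\lambda\coloneqq\pi(P_\lambda)\in\Lambda_N$, applying $\pi$ to the coefficients. By Theorem \ref{thm:macdonald} (i),
\begin{equation}\label{eq:triangular}
B_\lambda\in m_\lambda+\sum_{\kappa<\lambda}\Q\,m_\kappa ,
\end{equation}
so these polynomials form a basis and $B_\varnothing=1$. Property (i) follows by applying $\pi$ to Theorem \ref{thm:macdonald} (iii) and using \eqref{eq:limit} and Remark \ref{rem:zero}.

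For (ii), multiply \eqref{eq:eigen} by $\prod_{i<j}(x_i-x_j)$ to obtain an identity in $\cO[x_1,\ldots,x_N]$. Applying $\pi$ and cancelling this factor again, we find
\[
\sum_{|I|=r}T_{\zeta,I}B_\lambda=e_r(\zeta^{\lambda_1},\ldots,\zeta^{\lambda_N})\,B_\lambda .
\]
The operator on the left multiplies $x^\gamma$ by $e_r(\zeta^{\gamma_1},\ldots,\zeta^{\gamma_N})$. If $x^\gamma$ occurs in $B_\lambda$, then the multisets $\{\zeta^{\gamma_i}\}$ and $\{\zeta^{\lambda_i}\}$ have the same elementary symmetric functions, and so they are equal. Since $\zeta$ is primitive, $\gamma$ and $\lambda$ have the same type.

For (iii), fix $s\in[N]$ and define a linear map $\tau\colon\Lambda_N\to\Lambda_N$ by $\tau(B_\lambda)=B_{\lambda+k\eps_{[s]}}$. By Remark \ref{rem:zero}, we have $w_k(\lambda+k\eps_{[s]},S)=w_k(\lambda,S)$ for every $S$, and $\lambda+\eps_S$ is a partition whenever this number is non-zero. Hence \eqref{eq:pieri} gives
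\[
e_r\,\tau(B_\lambda)=\sum_{\substack{|S|=r\\ w_k(\lambda,S)\ne0}}w_k(\lambda,S)\,B_{\lambda+\eps_S+k\eps_{[s]}}=\tau(e_rB_\lambda).
\]
The $e_r$ generate $\Lambda_N$, so $\tau$ is multiplication by $\tau(1)=B_{k\eps_{[s]}}$. By \eqref{eq:triangular} and (ii), this polynomial is $m_{k\eps_{[s]}}$ plus a linear combination of the $m_{k\kappa}$ with $\kappa<(1^s)$. There is no such $\kappa$. Thus
\[
B_{\lambda+k\eps_{[s]}}=e_s(x_1^k,\ldots,x_N^k)\,B_\lambda .
\]
Using this once for each column of a partition $\kappa$ yields \eqref{eq:factor}.
\end{proof}

\section{Division}\label{sec:division}

\subsection{Preparation}
Formula \eqref{eq:def} also defines $D_k$ on $\Lambda_N$, and $D_k$ commutes with setting $x_{N+1}=x_{N+2}=\cdots=0$. This specialization is injective on symmetric functions of degree at most $N$. It is therefore enough to prove each of the identities below in $\Lambda_N$ for one sufficiently large $N$. We will compute $D_k(e_\mu)$ by passing through the basis of Proposition \ref{prop:basis}.

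\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N\ge|\mu|$, then $e_\mu=\sum_{\lambda\vdash|\mu|}a_k(\lambda,\mu)B_\lambda$ in $\Lambda_N$.
\item We have $D_k(B_{k\kappa})=e_{\kappa'}$. If some part of $\lambda$ is not a multiple of $k$, then $D_k(B_\lambda)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), multiply $B_\varnothing=1$ successively by $e_{\mu_1},e_{\mu_2},\ldots$ and use \eqref{eq:pieri} at each step. By Remark \ref{rem:zero}, only tableaux contribute. Every tableau of content $\mu$ has at most $|\mu|\le N$ rows, so we obtain the full sum \eqref{eq:a}.

The first assertion of (ii) follows from \eqref{eq:factor} with $\lambda=\varnothing$. In the second case, every monomial of $B_\lambda$ has an exponent which is not a multiple of $k$, by Proposition \ref{prop:basis} (ii).
\end{proof}

\subsection{Positive expansions}
We now come to the main result. Note that $D_k(e_\mu)=0$ unless $k$ divides $|\mu|$.

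\begin{thm}\label{thm:main}
For $k\ge1$ and every partition $\mu$ of $kn$, we have
\begin{equation}\label{eq:main}
D_k(e_\mu)=\sum_{\nu\vdash n}a_k(k\nu',\mu)\,e_\nu ,
\end{equation}
and the coefficients are non-negative integers. In particular, $D_k$ preserves $e$-positivity.
\end{thm}

\begin{proof}
Take $N\ge kn$, apply $D_k$ to Lemma \ref{lem:two} (i), and use Lemma \ref{lem:two} (ii) with $\kappa=\nu'$. This gives \eqref{eq:main}. The coefficients are non-negative by Definition \ref{def:weight}. They are integers because $D_k(e_\mu)$ has integer coefficients and the $e_\nu$ form a $\Z$-basis of the symmetric functions over $\Z$.
\end{proof}

\begin{example}
Let $k=2$, $\mu=(1^6)$ and $\nu=(3)$. There are five tableaux of shape $2\nu'=(2,2,2)$. We record each by listing the rows of the entries $1,\ldots,6$. By \eqref{eq:zero}, the tableaux $112233$, $112323$ and $121233$ have weight zero. The tableaux $123123$ and $121323$ have the weights
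\[
1\cdot2\cdot\bigl(\tfrac32\cdot2\bigr)\cdot1\cdot2\cdot\bigl(\tfrac32\cdot2\bigr)=36,
\qquad
1\cdot2\cdot1\cdot\bigl(\tfrac12\cdot2\bigr)\cdot2\cdot\bigl(\tfrac32\cdot2\bigr)=12 .
\]
Their sum is the coefficient $48$ in \eqref{eq:examples}.
\end{example}

The same argument shows that the failure of $D_k$ to be multiplicative has a definite sign.

\begin{cor}\label{cor:product}
If $f$ and $g$ are $e$-positive, then so is $D_k(fg)-D_k(f)D_k(g)$.
\end{cor}

\begin{proof}
Take $N\ge\deg f+\deg g$. By Lemma \ref{lem:two} (i), $f$ is a non-negative combination of the $B_\lambda$. Write $f=f_0+f_1$, where $f_0$ collects the terms in which all parts of $\lambda$ are multiples of $k$. By Proposition \ref{prop:basis} (ii), we have $f_0=D_k(f)(x_1^k,\ldots,x_N^k)$. Hence $D_k(f_0g)=D_k(f)D_k(g)$, and the difference in question is $D_k(f_1g)$. By \eqref{eq:pieri}, $f_1g$ is a non-negative combination of the $B_\lambda$. Now apply Lemma \ref{lem:two} (ii).
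\end{proof}

\subsection{Non-zero coefficients}
For $k=1$ the sum \eqref{eq:main} has a single non-zero term. For larger $k$, the vanishing condition \eqref{eq:zero} never removes all the tableaux of a given shape and content.

\begin{thm}\label{thm:support}
Let $k\ge2$, and let $\lambda$ and $\mu$ be partitions of the same size. Then $a_k(\lambda,\mu)>0$ if and only if $\lambda\le\mu'$. In particular, for $\mu\vdash kn$ and $\nu\vdash n$, the function $e_\nu$ occurs in $D_k(e_\mu)$ if and only if $k\nu'\le\mu'$.
\end{thm}

\begin{proof}
If there is a tableau of shape $\lambda$ and content $\mu$, then for every $s$
\[
\lambda_1+\cdots+\lambda_s=\sum_p|S_p\cap[s]|\le\sum_p\min(\mu_p,s)=\mu'_1+\cdots+\mu'_s .
\]
So the condition is necessary.

For the converse, we check that the usual greedy construction of a tableau avoids \eqref{eq:zero}. Suppose that $\mu\le\lambda'$. We use induction on $l=\ell(\mu)$, the case $l=0$ being trivial. Put $r=\mu_l$ and $\bar\mu=(\mu_1,\ldots,\mu_{l-1})$. Since $\lambda'_1\ge\mu_1\ge r$, the number $c=\lambda_r$ is positive. Put $a=\lambda'_{c+1}$ and $b=\lambda'_c$. The rows of length $c$ are then the rows $a+1,\ldots,b$, and $a<r\le b$. Define
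\[
S=\{1,\ldots,a\}\cup\{a+b-r+1,\ldots,b\},\qquad \kappa=\lambda-\eps_S .
\]
Then $|S|=r$. Moreover $\kappa$ is a partition, since we have shortened all rows longer than $c$ and the last $r-a$ rows of length $c$.

If $r=b$, there is no $i\ge1$ with $i\notin S$ and $i+1\in S$. If $r<b$, the only such index is $i=a+b-r$, and then $\kappa_i=c$ and $\kappa_{i+1}=c-1$. These numbers are not congruent because $k\ge2$. In both cases \eqref{eq:zero} gives $w_k(\kappa,S)>0$.

Next we show that $\bar\mu\le\kappa'$. All the removed boxes lie in columns $c,c+1,\ldots$, so for $s<c$
\[
\kappa'_1+\cdots+\kappa'_s=\lambda'_1+\cdots+\lambda'_s\ge\mu_1+\cdots+\mu_s\ge\bar\mu_1+\cdots+\bar\mu_s .
\]
For $s\ge c$, exactly $\lambda'_{s+1}$ of the $r$ removed boxes lie to the right of column $s$. Therefore
\[
\kappa'_1+\cdots+\kappa'_s=\lambda'_1+\cdots+\lambda'_{s+1}-r\ge\mu_1+\cdots+\mu_{s+1}-r\ge\bar\mu_1+\cdots+\bar\mu_s .
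\]
The last inequality holds for $s<l$ because $\mu_{s+1}\ge r$, and it is an equality for $s\ge l$.

The induction hypothesis now gives $a_k(\lambda,\mu)\ge a_k(\kappa,\bar\mu)\,w_k(\kappa,S)>0$.
\end{proof}

\subsection{The dual form}
We translate these theorems by means of the dual Cauchy identity, as Stanley \cite{Stanley} did for chromatic symmetric functions. Let $V_k$ be the ring endomorphism of the symmetric functions with $V_k(e_n)=e_{kn}$. In the notation of \eqref{eq:roots}, we have $V_k(f)(y)=f(r_1,r_2,\ldots)$. We write $\nu^{[k]}=(k\nu')'$ for the partition obtained by repeating each part of $\nu$ exactly $k$ times.

\begin{cor}\label{cor:dual}
For $k\ge2$ and every partition $\nu$, we have
\[
V_k(m_\nu)=\sum_{\mu\le\nu^{[k]}}a_k(k\nu',\mu)\,m_\mu ,
\]
and every coefficient in this sum is a positive integer.
\end{cor}

\begin{proof}
Apply $D_k$ in the variables $x$ to the identity
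\begin{equation}\label{eq:cauchy}
\sum_\mu e_\mu(x)\,m_\mu(y)=\prod_{i\ge1}\sum_{n\ge0}e_n(y)\,x_i^n .
\end{equation}
On the right-hand side, this has the same effect as applying $V_k$ in the variables $y$. Thus
\[
\sum_\mu D_k(e_\mu)(x)\,m_\mu(y)=\sum_\nu e_\nu(x)\,V_k(m_\nu)(y).
\]
Compare the coefficients of $e_\nu(x)$, and use Theorems \ref{thm:main} and \ref{thm:support}.
\end{proof}

The sum of the coefficients in \eqref{eq:main} counts words with a prescribed pattern of ascents.

\begin{cor}\label{cor:sum}
For $k\ge2$, $n\ge1$ and $\mu\vdash kn$, the sum $\sum_{\nu\vdash n}a_k(k\nu',\mu)$ is the number of words $v_1\cdots v_{kn}$ in which each letter $p$ occurs $\mu_p$ times and which satisfy, for $1\le i<kn$,
\[
v_i<v_{i+1}\quad\text{if }k\nmid i,\qquad v_i\ge v_{i+1}\quad\text{if }k\mid i .
\]
\end{cor}

\begin{proof}
Since $\sum_{\nu\vdash n}m_\nu=h_n$, the sum is the coefficient of $m_\mu$ in
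\[
V_k(h_n)=\sum_{\substack{l\ge1,\ n_1,\ldots,n_l\ge1\\ n_1+\cdots+n_l=n}}(-1)^{n-l}e_{kn_1}\cdots e_{kn_l}.
\]
This is the generating function of the words satisfying the stated inequalities. To see this, write $\one_{v_i\ge v_{i+1}}=1-\one_{v_i<v_{i+1}}$ for $i=k,2k,\ldots,(n-1)k$ and expand.
\end{proof}

For example, the first line of \eqref{eq:examples} gives $1+12+48=61$, the number of alternating permutations of six letters.

\section{Division with remainder}\label{sec:rounding}

In this section we assume $k\ge2$ and keep the monomials that $D_k$ discards. Define the \emph{deficit} of an integer $c\ge0$ by
\[
\rho(c)\coloneqq k\lceil c/k\rceil-c\in\{0,1,\ldots,k-1\}.
\]
Let $u_1,\ldots,u_{k-1}$ be indeterminates, put $u_0=1$, and define the \emph{rounding map} $R_k$ on monomials by
\[
R_k(x^\gamma)\coloneqq\prod_i u_{\rho(\gamma_i)}\,x_i^{\lceil\gamma_i/k\rceil}.
\]
Only finitely many $x^\gamma$ contribute to a given monomial, so $R_k$ extends to symmetric functions. It does not increase the degree in $x$, and it commutes with setting variables $x_i$ equal to zero. For $u_1=\cdots=u_{k-1}=0$ it reduces to $D_k$. For a partition $\lambda$, we write $\lceil\lambda/k\rceil$ for the partition with parts $\lceil\lambda_i/k\rceil$, and we put
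\[
b_k(\lambda)\coloneqq\prod_{\substack{i<j\\ \rho(\lambda_i)<\rho(\lambda_j)}}\Bigl(1+\frac1{j-i}\Bigr)\prod_iu_{\rho(\lambda_i)} .
\]

\begin{thm}\label{thm:rounding}
For every partition $\mu$, we have
\begin{equation}\label{eq:rounding}
R_k(e_\mu)=\sum_{\lambda\le\mu'}a_k(\lambda,\mu)\,b_k(\lambda)\,e_{\lceil\lambda/k\rceil'} .
\end{equation}
In particular, the coefficient of each $e_\nu$ in $R_k(e_\mu)$ lies in $\Z_{\ge0}[u_1,\ldots,u_{k-1}]$.
\end{thm}

For the proof we round up one residue class at a time, working in $N$ variables. For $1\le d\le k-1$ and $\gamma\in\Z_{\ge0}^N$, put $I_d(\gamma)=\{i\in[N]\mid\rho(\gamma_i)=d\}$. Define a linear map $\sigma_d$ by
\[
\sigma_d(x^\gamma)\coloneqq x^{\gamma+\eps_{I_d(\gamma)}} .
\]

\begin{lemma}\label{lem:sigma}
Let $\ell(\lambda)\le N$, $1\le d\le k-1$ and $S=I_d(\lambda)$. Then $\lambda+\eps_S$ is a partition, and
\[
\sigma_d(B_\lambda)=\prod_{\substack{i<j\\ \rho(\lambda_i)=d-1,\ \rho(\lambda_j)=d}}\Bigl(1+\frac1{j-i}\Bigr)\cdot B_{\lambda+\eps_S}.
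\]
\end{lemma}

\begin{proof}
If $i\notin S$ and $j\in S$, then $\lambda_i\not\equiv\lambda_j$, and $\lambda_i\equiv\lambda_j+1$ holds exactly when $\rho(\lambda_i)=d-1$. So the displayed product is $w_k(\lambda,S)$. It is non-zero, and hence $\lambda+\eps_S$ is a partition by Remark \ref{rem:zero}.

Put $r=|S|$. Let $\gamma\in\Z_{\ge0}^N$ have the same type as $\lambda$, so that $|I_d(\gamma)|=r$. For an $r$-element set $I\subset[N]$, we have
\begin{equation}\label{eq:class}
\gamma+\eps_I\text{ has no entry of deficit }d\iff I=I_d(\gamma).
\end{equation}
Indeed, the left-hand side forces $I\supset I_d(\gamma)$, and the two sets have the same size. Conversely, for $I=I_d(\gamma)$ every entry of deficit $d$ is changed into one of deficit $d-1$, and the other entries are unchanged.

By \eqref{eq:class} and Proposition \ref{prop:basis} (ii), $\sigma_d(B_\lambda)$ is the part of $e_rB_\lambda$ consisting of the monomials with no exponent of deficit $d$. Now take the same part of the right-hand side of \eqref{eq:pieri}. By Proposition \ref{prop:basis} (ii) and \eqref{eq:class} with $\gamma=\lambda$, it is the single term $w_k(\lambda,S)B_{\lambda+\eps_S}$.
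\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounding}]
Take $N\ge|\mu|$. The composite $\sigma_1\circ\cdots\circ\sigma_{k-1}$ raises every exponent $c$ to $k\lceil c/k\rceil$. We apply it to $B_\lambda$, using Lemma \ref{lem:sigma} at each step. Just before $\sigma_d$ is applied, the parts of deficit $d$ are in the positions $j$ with $\rho(\lambda_j)\ge d$, and the parts of deficit $d-1$ are in the positions $i$ with $\rho(\lambda_i)=d-1$. Thus a pair $i<j$ contributes a factor exactly once if $\rho(\lambda_i)<\rho(\lambda_j)$, namely for $d=\rho(\lambda_i)+1$, and never otherwise. We obtain
\[
(\sigma_1\circ\cdots\circ\sigma_{k-1})(B_\lambda)
=\prod_{\substack{i<j\\ \rho(\lambda_i)<\rho(\lambda_j)}}\Bigl(1+\frac1{j-i}\Bigr)\cdot B_{k\lceil\lambda/k\rceil}.
\]
By Proposition \ref{prop:basis} (ii), the map $R_k$ attaches the same factor $\prod_iu_{\rho(\lambda_i)}$ to all monomials of $B_\lambda$. Together with Lemma \ref{lem:two} (ii), this gives
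\[
R_k(B_\lambda)=\prod_iu_{\rho(\lambda_i)}\cdot(D_k\circ\sigma_1\circ\cdots\circ\sigma_{k-1})(B_\lambda)=b_k(\lambda)\,e_{\lceil\lambda/k\rceil'} .
\]
Formula \eqref{eq:rounding} now follows from Lemma \ref{lem:two} (i) and Theorem \ref{thm:support}. It shows that the coefficient of $e_\nu$ is a polynomial in $u_1,\ldots,u_{k-1}$ with non-negative coefficients. These are integers for the same reason as in Theorem \ref{thm:main}.
\end{proof}

\begin{cor}
The ring homomorphism given by $e_n\mapsto\sum_{d=0}^{k-1}u_de_{kn-d}$ for $n\ge1$ sends every $m_\nu$ to a linear combination of monomial symmetric functions with coefficients in $\Z_{\ge0}[u_1,\ldots,u_{k-1}]$.
\end{cor}

\begin{proof}
On the right-hand side of \eqref{eq:cauchy}, applying this homomorphism in the variables $y$ has the same effect as applying $R_k$ in the variables $x$. So the coefficient of $m_\mu$ in the image of $m_\nu$ equals the coefficient of $e_\nu$ in $R_k(e_\mu)$, and Theorem \ref{thm:rounding} applies.
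\end{proof}

\begin{example}
Let $k=2$, $u=u_1$ and $\mu=(1^3)$. For $\lambda=(3)$, $(2,1)$ and $(1,1,1)$, the values of $a_2(\lambda,\mu)$ are $1$, $2$ and $6$, and those of $b_2(\lambda)$ are $u$, $2u$ and $u^3$. Hence
\[
R_2(e_1^3)=u\,e_{11}+4u\,e_2+6u^3e_3 .
\]
This agrees with $u\,m_2+6u\,m_{11}+6u^3m_{111}$, which is obtained by rounding $e_1^3=m_3+3m_{21}+6m_{111}$ directly.
\end{example}

\end{document}
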